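\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ED}{\mathrm{EDdegree}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\title{\bf Polar Degrees from the Critical Points \\ of the Euclidean Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The Euclidean distance degree of a projective variety is the sum of its polar
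degrees, provided the conormal variety avoids the diagonal. We show that the
critical points for one data point determine every summand. Each critical point
has a polynomial weight, given by the curvature of the variety there, and these
weights add up to the generating polynomial of the polar degrees. For an
arbitrary projective variety the identity holds with residues along the diagonal.
When there are none, the complex critical values obey a Steiner formula in which
polar degrees replace intrinsic volumes. We also treat affine varieties, and we
characterize our weights.
\end{abstract}

\section{Introduction}

Fitting data $u$ to an algebraic model $X\subset\C^n$ by least squares leads to
the critical points of $d_u(x)=(u-x)\cdot(u-x)$ on the smooth locus of $X$. Here
the dot is the standard bilinear form. For general $u$, the number of these points
is the {\em Euclidean distance degree} of Draisma, Horobe\c{t}, Ottaviani,
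Sturmfels and Thomas \cite{DHOST}. Their central formula concerns an irreducible
projective variety $X\subsetneq\PP^{n-1}$, identified with its cone in $\C^n$. Let
$\cN\subset\PP^{n-1}\times\PP^{n-1}$ be its conormal variety and let
$\delta_0(X),\ldots,\delta_{n-2}(X)$ be its polar degrees, indexed as in
\cite{DHOST}. If $\cN$ is disjoint from the diagonal $\Delta$, then
\cite[Theorem 5.4]{DHOST} states that
\begin{equation}\label{eq:old}
\ED(X)\,=\,\delta_0(X)+\delta_1(X)+\cdots+\delta_{n-2}(X).
\end{equation}

Our aim is to lift (\ref{eq:old}) to an identity of polynomials that separates the
terms on the right. Near general data, each critical point $x$ is a holomorphic
function of $u$. Let $P_x=\partial x/\partial u$ be its Jacobian matrix. We define
the {\em weight} of $x$ to be
\[
w_x(s)\,=\,\det\bigl(I+(s-1)P_x\bigr)\,=\,\sum_{k=0}^n w_{x,k}\,s^k .
\]
Note that $w_x(1)=1$. In metric terms,
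$w_x(s)=\prod_j (s-\kappa_j)/(1-\kappa_j)$, where the $\kappa_j$ are the
eigenvalues of the shape operator of $X\subset\C^n$ for the normal vector $u-x$.

\begin{example}\label{ex:ellipse}
For a plane curve, $\kappa$ is the signed distance from $x$ to $u$ divided by the
radius of curvature at $x$. Take the ellipse $x_1^2+4x_2^2=4$ and $u=(1,0)$. The
critical points are $(2,0)$, $(-2,0)$ and $(4/3,\pm\sqrt5/3)$, with
$\kappa=2,\,6,\,3/8,\,3/8$. Their weights add up to
\[
(2-s)+\frac{6-s}{5}+\frac{8s-3}{5}+\frac{8s-3}{5}\,=\,2+2s .
\]
The coefficients are the class and the degree of the ellipse. Moving $u$ changes
the four weights but not their sum. \hfill$\diamondsuit$
\end{example}

Our main result makes no assumption of smoothness or transversality.

\begin{theorem}\label{thm:main}
Let $X\subsetneq\PP^{n-1}$ be an irreducible variety and let $u\in\C^n$ be
general. Each connected component $\Gamma$ of $\cN\cap\Delta$ has a residue
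$\rho_\Gamma(u;s)\in\C[s]$, determined by $u$ and the germ of $\cN$ along
$\Gamma$, such that $\rho_\Gamma(u;1)$ is a positive integer and
\begin{equation}\label{eq:main}
\sum_{x\ \mathrm{critical}} w_x(s)\;+\;\sum_\Gamma\rho_\Gamma(u;s)
\;=\;\sum_{i=0}^{n-2}\delta_i(X)\,s^{i+1}.
\end{equation}
In particular, $\cN\cap\Delta=\emptyset$ if and only if
\begin{equation}\label{eq:each}
\delta_i(X)\,=\sum_{x\ \mathrm{critical}} w_{x,i+1}
\qquad\text{for } i=0,1,\ldots,n-2.
\end{equation}
\end{theorem}

Formula (\ref{eq:old}) is the value of (\ref{eq:main}) at $s=1$ when there is no
$\Gamma$. If $\Gamma$ is a point, then $\rho_\Gamma$ is an explicit Grothendieck
residue. Our second result adds the critical values to the picture.

\begin{theorem}\label{thm:steiner}
Suppose that $\cN\cap\Delta=\emptyset$, and let $F$ be a polynomial in two
variables. Then $\sum_x F(x\cdot x,d_u(x))\,w_{x,i+1}$, summed over all complex
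critical points, is a polynomial in $u$. If $u$ is a standard Gaussian vector in
$\R^n$, then the mean of this polynomial is
$\delta_i(X)\,\EE F(\chi^2_{i+1},\chi^2_{n-1-i})$, where the two chi-squared
variables are independent. Moreover,
\begin{equation}\label{eq:steiner}
\EE\sum_{x\ \mathrm{critical}}F\bigl(x\cdot x,\,d_u(x)\bigr)
\;=\;\sum_{i=0}^{n-2}\delta_i(X)\;\EE\, F\bigl(\chi^2_{i+1},\chi^2_{n-1-i}\bigr).
\end{equation}
\end{theorem}

Here (\ref{eq:old}) is the case $F=1$. Equation (\ref{eq:steiner}) has the same
shape as the master Steiner formula of McCoy and Tropp \cite[Theorem 3.1]{MT} for
a closed convex cone. In their formula the nearest point stands on the left and
the conic intrinsic volumes stand on the right.

Earlier extensions of (\ref{eq:old}) compute the difference between its two sides,
known as the ED defect. For smooth $X$ this was done by Aluffi and Harris
\cite{AH} and by Maxim, Rodriguez and Wang \cite{MRW}. The latter authors recently
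treated singular $X$ in \cite{MRW2}. These results evaluate
$\sum_\Gamma\rho_\Gamma(u;1)$, so they concern the single value $s=1$. For plane
curves, identities like that in Example \ref{ex:ellipse} belong to an old
tradition, and we claim no novelty in that case; see Liouville \cite{Lio} on
parallel tangents and Pleskot \cite{Ple} on concurrent normals. The model for
(\ref{eq:main}) is the holomorphic fixed point formula of Atiyah and Bott
\cite{AB}, whose versions for correspondences are discussed in \cite{Got,Tu}.
Indeed, projection from $u$ turns $\cN$ into a correspondence on $\PP^{n-2}$. It
is often singular, and its fixed points need not be isolated, so we give a direct
proof. Our main tool is Abel's theorem on traces, in the form given by Griffiths
\cite{Gri}.

The plan is as follows. Section \ref{sec:weights} sets up weights and traces. In
Section \ref{sec:bicones} we prove (\ref{eq:each}) and refine the Chern class
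formula of \cite{DHOST}. Section \ref{sec:residues} constructs the residues,
completes the proof of Theorem \ref{thm:main}, and shows that no other choice of
weights makes the residues unnecessary. Theorem \ref{thm:steiner} is proved in
Section \ref{sec:average}. Section \ref{sec:affine} deals with affine varieties.
In Section \ref{sec:unique} we show that the $w_{x,k}$ span all symmetric
polynomials in the eigenvalues of $P_x$ whose sum is independent of the data.

\section{Weights and traces}\label{sec:weights}

Let $X\subset\C^n$ be any irreducible variety. Its {\em affine conormal variety}
\[
Z_X\,=\,\overline{\{(x,y)\in\C^n\times\C^n \,:\,
x\in X\backslash X_{\rm sing},\ y\perp T_xX\}}
\]
is irreducible of dimension $n$. Set $\pi(x,y)=x+y$. For general $u$, the fiber of
$\pi:Z_X\to\C^n$ consists of the pairs $(x,u-x)$ with $x$ critical for $d_u$, and
$\pi$ is a local isomorphism at each of them. Using $u$ as a local coordinate on
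$Z_X$, we have $dx=P_x\,du$ and $dy=(I-P_x)\,du$, so
\begin{equation}\label{eq:form}
\bigwedge_{j=1}^n (s\,dx_j+dy_j)\,=\,w_x(s)\,du_1\wedge\cdots\wedge du_n .
\end{equation}

To compute a weight, take a local parametrization $\psi(\tau)$ of $X$ with
Jacobian $J$. Set $G=J^TJ$ and $S=((u-x)\cdot\partial_i\partial_j\psi)_{ij}$.
Differentiating the critical equations $J^T(u-\psi)=0$ gives
$(G-S)\,d\tau=J^Tdu$. Hence $P_x=J(G-S)^{-1}J^T$ and
\begin{equation}\label{eq:shape}
w_x(s)\,=\,\frac{\det(sG-S)}{\det(G-S)} .
\end{equation}
When $G$ is invertible, the shape operator is $G^{-1}S$, and (\ref{eq:shape}) is
the product in the Introduction.

Let $W$ be an analytic set of pure dimension $d$ in a complex manifold, and let
$f$ be a proper holomorphic map from $W$ to a connected open set
$\Omega\subset\C^d$. We call $v\in\Omega$ a {\em regular value} if each point of
$f^{-1}(v)$ is a smooth point of $W$ at which $f$ is a local isomorphism. The next
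lemma and its proof are classical; see \cite{Gri}.

\begin{lemma}\label{lem:trace}
Let $\theta$ be a $d$-form on the smooth locus of $W$ that, near each point of
$W$, is the restriction of a holomorphic form on the ambient manifold. Then the
trace
\[
h(v)\,=\sum_{z\in f^{-1}(v)}\frac{\theta}{df_1\wedge\cdots\wedge df_d}(z),
\]
defined for regular values $v$, extends to a holomorphic function on $\Omega$.
\end{lemma}

\begin{proof}
By the theorems of Remmert and Sard, the non-regular values form a proper analytic
subset of $\Omega$. Over its complement, $f$ is a covering of some finite degree
$D$, and $h$ is holomorphic. For compact $K\subset\Omega$, the Cauchy--Schwarz
inequality bounds $\int_K|h|^2$ by a constant times
$D\int_{f^{-1}(K)}|\theta\wedge\bar\theta|$. This is finite because analytic sets
have locally finite volume. A locally square integrable holomorphic function
extends across a proper analytic subset.
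\end{proof}

For an irreducible variety $Z\subset\C^N$, let $Z_\infty\subset\C^N$ be the cone
over the part at infinity of its projective closure $\overline Z$. If $Z$ is a
cone then $Z_\infty=Z$.

\begin{lemma}\label{lem:bezout}
Let $\dim Z=n$ and let $f:\C^N\to\C^n$ be linear. Each fiber of $f|_Z$ has at most
$\deg Z$ isolated points. If some fiber has that many, then it has no other
points, and $Z_\infty\cap\ker f=\{0\}$. Conversely, if $Z_\infty\cap\ker f=\{0\}$
then $f|_Z$ is finite of degree $\deg Z$.
\end{lemma}

\begin{proof}
The intersection of $\overline Z$ with the projective closure of the affine space
$f^{-1}(v)$ has at most $\deg Z$ irreducible components
\cite[Example 12.3.1]{Ful}. Its part at infinity is $\PP(Z_\infty\cap\ker f)$.
This proves the first two claims. In the last one, $f$ extends to a linear
projection $\overline Z\to\PP^n$ whose center is disjoint from $\overline Z$.
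\end{proof}

\section{Bicones and polar degrees}\label{sec:bicones}

By a {\em bicone} we mean an irreducible variety $Z\subset\C^n\times\C^n$ of
dimension $n$ that is stable under scaling $x$ and $y$ separately. Its
{\em bidegree} $b_k(Z)$ is the number of points in $Z\cap(L\times M)$, where $L$
and $M$ are general affine subspaces of codimensions $k$ and $n-k$. These numbers
are the coefficients of the multidegree of $Z$, so that
$\deg Z=\sum_k b_k(Z)$; see \cite[\S 8.5]{MS}. If $X\subsetneq\PP^{n-1}$ is
projective, then $Z_X$ is the bicone over $\cN$, and
\begin{equation}\label{eq:shift}
b_0(Z_X)=b_n(Z_X)=0\qquad\text{and}\qquad b_{i+1}(Z_X)=\delta_i(X).
\end{equation}

A pair $(A,B)$ of $n\times n$-matrices is {\em admissible} for $Z$ if $Ax+By\ne0$
on $Z\backslash\{0\}$. Such pairs form a non-empty Zariski open set. For each of
them, the map $\pi_{A,B}(x,y)=Ax+By$ is finite of degree $\deg Z$ on $Z$. At a
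point where it is a local isomorphism, we follow (\ref{eq:form}) and define the
weight to be
\[
\bigwedge\nolimits_j(sA\,dx+B\,dy)_j\;\Big/\;\bigwedge\nolimits_j(A\,dx+B\,dy)_j .
\]

\begin{proposition}\label{prop:bicone}
If $(A,B)$ is admissible for the bicone $Z$, then the weights of the points over
any regular value of $\pi_{A,B}$ add up to $\sum_k b_k(Z)s^k$.
\end{proposition}

\begin{proof}
We may fix $s\neq0$. The trace of an $n$-form with constant coefficients is entire
by Lemma \ref{lem:trace}, and it is invariant under scaling $u$. Hence it is
constant. In particular, the sum of the weights is a number $c(A,B)$ that does not
depend on the regular value. By the Implicit Function Theorem, $c$ is holomorphic
on the set of admissible pairs. We shall prove that $c$ is constant and then
evaluate it in a limit.

Since $c(gA,gB)=c(A,B)$ for $g\in{\rm GL}_n$, constancy follows once we show that
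$c(A,(I+\epsilon E)B)$ has derivative zero at $\epsilon=0$, for every admissible
pair of invertible matrices and every matrix $E$. Replacing $Z$ by its image under
$A\times B$, we may assume $A=B=I$. Let $(x(v),y(v))$ be one of the local inverses
of $\pi$ near a regular value $u$. Write
\[
P=\partial x/\partial v,\qquad R=I-P,\qquad K=sP+R,\qquad w=\det K .
\]
The vectors $(x,0)$ and $(0,y)$ are tangent to the bicone $Z$, and $d\pi$ sends
them to $x$ and $y$. So
\begin{equation}\label{eq:euler}
Px=x\qquad\text{and}\qquad Py=0 .
\end{equation}
On this sheet the perturbed equation is $v+\epsilon Ey(v)=u$. Its solution is
$v=u-\epsilon Ey(u)+O(\epsilon^2)$, and the weight there is
$\det(K+\epsilon ER)/\det(I+\epsilon ER)$. The derivative at $\epsilon=0$ equals
\begin{equation}\label{eq:variation}
\tr(ER\adj K)-w\tr(ER)-\nabla w\cdot Ey\;=\;\tr(ER\adj K)-\dv(wEy),
\end{equation}
where $\adj$ denotes the adjugate. Let $T=\sum R\adj K$, summed over all sheets.
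For any matrix $E'$, the form $\tr(E'R\adj K)\,du_1\wedge\cdots\wedge du_n$ is the
coefficient of $\epsilon$ in $\bigwedge_j(s\,dx+dy+\epsilon E'dy)_j$, so it has
constant coefficients in $dx,dy$. Hence $T$ is a constant matrix. By
(\ref{eq:euler}) we have $Kx=sx$, $Ky=y$, $Rx=0$ and $Ry=y$. Therefore
\[
Tu\,=\,\sum R\,(\adj K)(x+y)\,=\,\sum R\,\bigl(s^{-1}wx+wy\bigr)\,=\,\sum wy .
\]
The sum of (\ref{eq:variation}) over all sheets is thus $\tr(ET)-\dv(ETu)=0$, as
required.

To evaluate $c$, choose general linear coordinates on each of the two factors
$\C^n$. For $k=0,1,\ldots,n$, the system
\begin{equation}\label{eq:limit}
x_1=\cdots=x_{k-1}=0,\quad x_k=1,\quad y_{k+1}=1,\quad y_{k+2}=\cdots=y_n=0
\end{equation}
meets $Z$ transversally in $b_k(Z)$ smooth points. Here the equations in $x$ are
absent for $k=0$, and those in $y$ are absent for $k=n$. Now take
$A={\rm diag}(\epsilon^j)$, $B={\rm diag}(\epsilon^{-j})$ and $u=(1,\ldots,1)$. The
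substitution $(x,y)=(\epsilon^{-k}x',\epsilon^{k+1}y')$ preserves $Z$. After
rescaling each equation, it transforms $Ax+By=u$ into
\[
x'_j+\epsilon^{2(k-j)+1}y'_j=\epsilon^{k-j}\ \ (j\le k),\qquad
y'_j+\epsilon^{2(j-k)-1}x'_j=\epsilon^{j-k-1}\ \ (j>k).
\]
At $\epsilon=0$ this is (\ref{eq:limit}). For small $\epsilon\ne0$ we thus obtain
$b_k(Z)$ transversal solutions, and their weights tend to $s^k$ as $\epsilon\to0$.
Along these solutions, $\epsilon^jx_j$ tends to $1$ for $j=k$ and to $0$ for
$j>k$, so different values of $k$ give different solutions. We have found
$\deg Z$ solutions in all. By Lemma \ref{lem:bezout}, there are no others, and
$(A,B)$ is admissible. Letting $\epsilon\to0$ gives $c=\sum_kb_k(Z)s^k$.
\end{proof}

The pair $(I,I)$ is admissible for $Z_X$ exactly when $\cN\cap\Delta=\emptyset$.
In view of (\ref{eq:shift}), this proves Theorem \ref{thm:main} in that case. The
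hypothesis holds if $X\subset\PP^{n-1}$ is smooth and transversal to the isotropic
quadric $Q=\{x\cdot x=0\}$. For smooth $X$ of dimension $m$ we have
$\delta_i(X)=\sum_{j=i}^m(-1)^{m-j}\binom{j+1}{i+1}\deg c_{m-j}(X)$; see
\cite[\S5]{DHOST} for both facts. Substituting gives the following statement,
whose value at $s=1$ is \cite[Theorem 5.8]{DHOST}.

\begin{corollary}
If $X\subsetneq\PP^{n-1}$ is smooth of dimension $m$ and transversal to $Q$, then
\[
\sum_{x\ \mathrm{critical}}w_x(s)\,=\,
\sum_{i=0}^m(-1)^i\bigl((1+s)^{m+1-i}-1\bigr)\deg c_i(X).
\]
Thus the degrees of all Chern classes are, up to sign, Taylor coefficients of the
left side at $s=-1$.
\end{corollary}

\section{Residues on the diagonal}\label{sec:residues}

Now let $X\subsetneq\PP^{n-1}$ be arbitrary, with dual variety $Y$. Fix a general
$u$, so that $u\notin X\cup Y$. Put $r=n-2=\dim\cN$, and write $\bar x$ for the
image of a vector $x$ in $\C^n/\C u$. The projectivization of that quotient is
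$\PP^r$. The open set $U=\{\Lambda\in{\rm GL}_n: u\notin\Lambda Y\}$ contains $I$.
We consider
\[
\cI\,=\,\bigl\{([x],[y],\Lambda)\in\cN\times U\,:\,
[\bar x]=[\overline{\Lambda y}]\ \text{ in }\PP^r\bigr\}.
\]
This is an open subset of the vector bundle over $\cN$ with fibers
$\{\Lambda:\Lambda y\in\langle x,u\rangle\}$. Hence $\cI$ is irreducible of
dimension $n^2$. The projection $\cI\to U$ is proper.

Near a point $(z,\Lambda)$ of $\cI$, let $\xi,\eta\in\C^r$ be the coordinates of
$[\bar x]$ and $[\overline{\Lambda y}]$ in one affine chart of $\PP^r$. We write
$d\xi,d\eta$ for their differentials with $\Lambda$ held fixed. The point is
{\em simple} if $\cN$ is smooth at $z$ and $d\xi-d\eta$ is invertible on
$T_z\cN$. Equivalently, $\cI$ is smooth and $\cI\to U$ is a local isomorphism
there. To a simple point we assign the weight
\begin{equation}\label{eq:lef}
w(z,\Lambda;s)\,=\,s\cdot\frac{\det(s\,d\xi-d\eta)}{\det(d\xi-d\eta)} .
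\end{equation}
Since $\xi=\eta$ on $\cI$, this does not depend on the chart.

\begin{lemma}\label{lem:compare}
Fix $\Lambda\in U$. The points $(x,y)\in Z_X$ with $x+\Lambda y=u$ correspond
bijectively to the points of $\cI$ over $\Lambda$ with $[x]\ne[\Lambda y]$. Such a
point is simple if and only if $Z_X$ is smooth and $\pi_{I,\Lambda}$ is a local
isomorphism at $(x,y)$. In that case the two weights agree.
\end{lemma}

\begin{proof}
To ease notation, write $y$ for $\Lambda y$. Since $u\notin X\cup\Lambda Y$, the
equation $x+y=u$ forces $x$ and $y$ to be linearly independent. Conversely, if
they are independent and $[\bar x]=[\bar y]$, then $u$ is a unique linear
combination of $x$ and $y$, with both coefficients non-zero. This gives the
bijection.

The space $T_z\cN$ is the quotient of $T_{(x,y)}Z_X$ by the span of $(x,0)$ and
$(0,y)$. The linear map $s\,dx+dy$ sends these two vectors to $sx$ and $y$. Up to
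a non-zero factor independent of $s$, its determinant is therefore $s$ times that
of the induced map $T_z\cN\to\C^n/\langle x,y\rangle$. The vector $\bar x$
identifies the target with $T_{[\bar x]}\PP^r$. Since $\bar y=-\bar x$, the induced
map is $s\,d\xi-d\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:compare}, the fiber of $\cI$ over $\Lambda=I$ is the disjoint
union of $\cN\cap\Delta$ and the critical points of $d_u$, and the latter are
simple. Choose pairwise disjoint open neighborhoods in $\cN$ of the connected
components of this fiber. By properness, they cover all fibers over a small ball
$U'\subset U$ around $I$. Let $\cI_\Gamma$ be the part of $\cI$ over $U'$ that
lies in the neighborhood of $\Gamma$. Then $\cI_\Gamma\to U'$ is proper.

We claim that $w\,d\Lambda$ satisfies the hypothesis of Lemma \ref{lem:trace},
where $d\Lambda$ is the standard $n^2$-form on $U$. For fixed $z$, the map
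$\Lambda\mapsto\eta$ is a submersion. So, near any point of $\cI$, we can split
the entries of $\Lambda$ into $r$ entries $\Lambda'$ and the rest $\Lambda''$,
with $\partial\eta/\partial\Lambda'$ invertible. Differentiating $\xi=\eta$ on
$\cI$ gives
\[
\bigwedge\nolimits_j(d\xi_j-d\eta_j)\wedge d\Lambda''
\,=\,\det(\partial\eta/\partial\Lambda')\;d\Lambda'\wedge d\Lambda''.
\]
Multiplying by (\ref{eq:lef}), we obtain
\[
w\,d\Lambda\,=\,\pm\,\frac{s}{\det(\partial\eta/\partial\Lambda')}\,
\bigwedge\nolimits_j(s\,d\xi_j-d\eta_j)\wedge d\Lambda'' .
\]
The right side is holomorphic on an open subset of
$\PP^{n-1}\times\PP^{n-1}\times U$, which proves the claim.

We apply Lemma \ref{lem:trace} to each coefficient in $s$. It shows that the sum
of the weights in a general fiber of $\cI_\Gamma\to U'$ extends holomorphically to
$U'$. We define $\rho_\Gamma(u;s)$ to be its value at $\Lambda=I$. As
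$\Lambda\to I$, the fiber enters every neighborhood of $\Gamma$, so this value
depends only on $u$ and the germ of $\cN$ along $\Gamma$.

For general $\Lambda\in U'$, the pair $(I,\Lambda)$ is admissible and all points
of $\cI$ over $\Lambda$ are simple. Admissibility means that none of them has
$[x]=[\Lambda y]$. By Lemma \ref{lem:compare} and Proposition \ref{prop:bicone},
their weights add up to $\sum_i\delta_i(X)s^{i+1}$. Letting $\Lambda\to I$ yields
(\ref{eq:main}).

Finally, $\rho_\Gamma(u;1)$ is the degree of $\cI_\Gamma\to U'$. We just saw that
simple points exist, so they are dense in the irreducible variety $\cI$. The
non-empty open set $\cI_\Gamma$ contains one, and hence this degree is positive.
If (\ref{eq:each}) holds, then so does (\ref{eq:old}), because
$w_{x,0}=w_{x,n}=0$ by (\ref{eq:euler}). Setting $s=1$ in (\ref{eq:main}) then
shows that there is no $\Gamma$.
\end{proof}

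The residue at an isolated point can be written down. Since $x\cdot y=0$ on $\cN$,
the set $\cN\cap\Delta$ lies over $X\cap Q$. So this covers, for instance, all
curves not contained in $Q$.

\begin{corollary}\label{cor:residue}
If $\Gamma=\{z\}$ is a point, then $\rho_\Gamma$ is the Grothendieck residue on
$\cN$
\[
\rho_\Gamma(u;s)\,=\,s\cdot\Res_z\,
\frac{(s\,d\xi_1-d\eta_1)\wedge\cdots\wedge(s\,d\xi_r-d\eta_r)}
{(\xi_1-\eta_1)\cdots(\xi_r-\eta_r)},
\]
where $\Lambda=I$. If $z$ is simple, then $\rho_\Gamma$ equals (\ref{eq:lef}) and
does not depend on $u$.
\end{corollary}

\begin{proof}
The Grothendieck residue is the limit, as a general $v\in\C^r$ tends to $0$, of
the sum of $\det(s\,d\xi-d\eta)/\det(d\xi-d\eta)$ over the solutions of
$\xi-\eta=v$ near $z$. This is the principle of continuity \cite[\S5.1]{GH} if
$\cN$ is smooth at $z$, and it serves as the definition otherwise. These solutions
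form the fiber of $\cI_\Gamma$ over a matrix $\Lambda$ near $I$ that fixes $u$ and
acts on our chart as translation by $v$. This proves the formula.

Let $z=([x],[x])$ be simple. Since $y\cdot dx=x\cdot dy=0$ on $Z_X$, both
projections $\cN\to\PP^{n-1}$ map $T_z\cN$ into $T_{[x]}Q$. Projection from $u$ is
an isomorphism on $T_{[x]}Q$, because $u\cdot x\neq0$, and its determinant cancels
in (\ref{eq:lef}).
\end{proof}

\begin{example}[Circular cones]\label{ex:circle}
Let $X$ be the cone $x_1^2+\cdots+x_{n-1}^2=\tan^2\!\alpha\cdot x_n^2$. Put
$t=(u_1^2+\cdots+u_{n-1}^2)^{1/2}$. The two critical points $x_\pm$ are the
projections of $u$ onto the two lines of $X$ that lie in the plane spanned by $u$
and the axis. Their weights are
\[
s\bigl(1+(s-1)\lambda_\pm\bigr)^{n-2},\qquad\text{where}\quad
\lambda_\pm=\sin^2\!\alpha\pm\sin\alpha\cos\alpha\cdot u_n/t .
\]
For $n=3$ they add up to $2s\cos^2\!\alpha+2s^2\sin^2\!\alpha$. Here
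$\cN\cap\Delta$ consists of two simple points, over $(1:\pm i:0)$, at which
$d\eta=-\tan^2\!\alpha\cdot d\xi$. Each has residue
$s\sin^2\!\alpha+s^2\cos^2\!\alpha$, and the total is $2s+2s^2$, as it should be
for a conic. For $n=4$, the set $\cN\cap\Delta$ is a conic. The sum of the two
weights now varies with $u$, and hence so does the residue. \hfill$\diamondsuit$
\end{example}

One might hope that better weights would give (\ref{eq:each}) for all varieties.
Example \ref{ex:circle} rules this out. Suppose that a continuous function of $u$
and of a finite jet of the germ $x(u)$ summed to $\delta_1(X)$ for every
$X\subsetneq\PP^2$. It would vanish on the orthogonal projection onto the axis,
since a point has $\delta_1=0$. Both germs $x_\pm(u)$ converge to that projection
as $\alpha\to0$, while $\delta_1=2$ for every smooth conic. This is a
contradiction.

\section{Average critical values}\label{sec:average}

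Theorem \ref{thm:steiner} follows from the next result, applied to $Z=Z_X$, by
(\ref{eq:shift}) and the identity $\sum_kw_{x,k}=1$. The proof uses Gaussian
integration by parts, which also underlies the study of convex cones in
\cite{GNP}. We use the convention $\chi^2_0=0$.

\begin{proposition}\label{prop:steiner}
Let $Z$ be a bicone on which $x\cdot y=0$ and for which $(I,I)$ is admissible.
Write $w_k$ for the coefficient of $s^k$ in the weight. For every polynomial $F$,
the sum of $F(x\cdot x,y\cdot y)\,w_k$ over $\pi^{-1}(u)$ is a polynomial in $u$
with Gaussian mean $b_k(Z)\,\EE F(\chi^2_k,\chi^2_{n-k})$.
\end{proposition}

\begin{proof}
Let $\omega_k$ be the coefficient of $s^k$ in $\bigwedge_j(s\,dx_j+dy_j)$. If
$g(x,y)$ is a homogeneous polynomial, then the trace $\sum g\,w_k$ of $g\,\omega_k$
is entire and homogeneous. Hence it is a polynomial.

Set $g=(x\cdot x)^\alpha(y\cdot y)^\beta$ and $\mu(\alpha,\beta)=\EE\sum g\,w_k$.
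The flow $(x,y)\mapsto(e^\tau x,y)$ preserves $Z$ and multiplies $g\,\omega_k$ by
$e^{(k+2\alpha)\tau}$. In the coordinate $u$ on a sheet, its generator is the
vector field $x(u)$. Taking the Lie derivative gives
\[
\dv(g\,w_k\,x)\,=\,(k+2\alpha)\,g\,w_k .
\]
The vector field $V=\sum g\,w_k\,x$ is polynomial, so
$\EE(u\cdot V)=\EE(\dv V)$. Since $x\cdot y=0$, we have $u\cdot x=x\cdot x$. This
gives the first of the two relations
\[
\mu(\alpha+1,\beta)=(k+2\alpha)\,\mu(\alpha,\beta),\qquad
\mu(\alpha,\beta+1)=(n-k+2\beta)\,\mu(\alpha,\beta).
\]
The second comes from scaling $y$ instead. The joint moments of
$(\chi^2_k,\chi^2_{n-k})$ satisfy the same relations, and $\mu(0,0)=b_k(Z)$ by
Proposition \ref{prop:bicone}.
\end{proof}

The critical values $d_u(x)$ are the roots of the {\em ED polynomial} studied by
Ottaviani and Sodomaco \cite{OS}. Its first few coefficients already determine the
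polar degrees.

\begin{corollary}
If $\cN\cap\Delta=\emptyset$, then the power sums $p_j(u)=\sum_xd_u(x)^j$ satisfy
\[
\EE\,p_j\,=\,\sum_i\delta_i(X)\prod_{l=0}^{j-1}(n-1-i+2l).
\]
If $X\subset\PP^{n-1}$ has dimension $m$, then these equations for $j=0,\ldots,m$
determine all $\delta_i(X)$.
\end{corollary}

\begin{proof}
Take $F(a,b)=b^j$ in (\ref{eq:steiner}). We have $\delta_i(X)=0$ for $i>m$, and the
product is a polynomial of degree exactly $j$ in $i$. So the linear system is
equivalent to a Vandermonde system.
\end{proof}

\section{Affine varieties}\label{sec:affine}

Let $X\subset\C^n$ be any irreducible variety, and write $Z=Z_X$. We define
$b_k(X)$ by intersecting $Z$ with $L\times M$ as in Section \ref{sec:bicones}.
These are the {\em linear optimization bidegrees} of Maxim, Rodriguez, Wang and Wu
\cite{MRWW}. They are the coefficients of the class of the closure of $Z$ in
$\PP^n\times\PP^n$. The role of the hypothesis $\cN\cap\Delta=\emptyset$ is played
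by the condition
\begin{equation}\label{eq:T}
Z_\infty\ \text{ contains no point $(x,-x)$ with $x\ne0$.}
\end{equation}

\begin{theorem}\label{thm:affine}
We have $\ED(X)\le\sum_kb_k(X)$, with equality if and only if (\ref{eq:T}) holds.
In that case, for general $u$,
\[
\sum_{x\ \mathrm{critical}}w_x(s)\,=\,\sum_kb_k(X)\,s^k .
\]
More generally, under (\ref{eq:T}), the sum $\sum_xd_u(x)^j\,w_{x,k}$ is a
polynomial in $u$ of degree at most $2j$, and its $j$-fold Laplacian is the
constant $2^j j!\,b_k(X)\prod_{l=0}^{j-1}(n-k+2l)$.
\end{theorem}

\begin{proof}
The affine cone $\mathcal Z\subset\C^{2n}\times\C$ over
$\overline Z\subset\PP^{2n}$ is a family whose fiber over $\epsilon\neq0$ is
$\epsilon Z=\{(\epsilon x,y):(x,y)\in Z\}$. Its fiber over $0$ is a cycle
$\sum_\nu m_\nu Z_\nu$ of degree $\deg Z$ with support $Z_\infty$. Each $Z_\nu$ is
stable under scaling $y$ and under scaling $(x,y)$, so it is a bicone.

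We claim that $b_k(X)=\sum_\nu m_\nu b_k(Z_\nu)$. It suffices to check that the
limit of $\epsilon Z$ in $\PP^n\times\PP^n$ has no $n$-dimensional component at
infinity. Let $(p,q)$ be a limit of points $(\epsilon x,y)$ with $(x,y)\in Z$. If
$p$ is at infinity, then $(p,q)$ is also the limit of the points $(x,y)$, so it
lies in the boundary of $Z$. If only $q$ is at infinity, then rescaling $y$ shows
that $(p,y_0)\in Z_\infty$ for all $y_0$ in the direction $q$. In both cases such
pairs $(p,q)$ lie in a set of dimension at most $n-1$. This proves the claim.
Hence $\deg Z=\sum_kb_k(X)$, and the first assertion follows from Lemma
\ref{lem:bezout}.

Assume (\ref{eq:T}). Then $h(u)=\sum_xd_u(x)^jw_{x,k}$ is rational, and it is
entire by Lemma \ref{lem:trace}. So it is a polynomial. The map
$(\pi,\epsilon):\mathcal Z\to\C^n\times\C$ is finite. Let $\Omega\subset\C^n$ be a
small ball around a general point. It consists of regular values of $\pi$ on
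$Z_\infty$ and on $\epsilon Z$ for all small $\epsilon>0$. As $\epsilon\to0$, the
sheets of $\epsilon Z$ over $\Omega$ converge locally uniformly to those of
$Z_\infty$. By conservation of number, each sheet of $Z_\nu$ is the limit of
$m_\nu$ of them. The Jacobians converge as well, so for $u\in\Omega$ we get
\[
\lim_{\epsilon\to0}\epsilon^{2j}h(u/\epsilon)\,=\,
\sum_\nu m_\nu\sum_{(x,y)\in Z_\nu\cap\pi^{-1}(u)}(y\cdot y)^j\,w_k .
\]
Thus $\deg h\le2j$, and the right side is the part of $h$ of degree $2j$.

The relation $y^TP_x=0$ holds on all sheets of $\epsilon Z$, and hence on those of
$Z_\nu$. Together with (\ref{eq:euler}), it gives $x\cdot y=0$ on $Z_\nu$. By
Proposition \ref{prop:steiner}, the part of $h$ of degree $2j$ has Gaussian mean
$b_k(X)\prod_{l<j}(n-k+2l)$. The $j$-fold Laplacian of a form of degree $2j$ is
$2^jj!$ times its Gaussian mean. This proves the last assertion, and the formula
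for $\sum_xw_x(s)$ is its case $j=0$.
\end{proof}

Suppose that $\overline X\subset\PP^n$ is transversal to the hyperplane at
infinity, and that the intersection is transversal to the isotropic quadric in
that hyperplane. Then $b_k(X)=\delta_k(\overline X)$ by \cite[\S6]{MRWW}, and
$\ED(X)=\sum_k\delta_k(\overline X)$ by \cite[Theorem 6.11]{DHOST}. So
(\ref{eq:T}) holds, and Theorem \ref{thm:affine} refines that equality term by
term. This explains Example \ref{ex:ellipse}. We also obtain a Gauss--Bonnet
formula with a finite sum in place of the integral.

\begin{corollary}
If $X\subset\C^n$ is smooth of dimension $m$ and satisfies (\ref{eq:T}), then, for
general $u$,
\[
\deg X\,=\sum_{x\ \mathrm{critical}}\ \prod_{j=1}^m\frac{1}{1-\kappa_j}
\qquad\text{and}\qquad
\chi(X)\,=\sum_{x\ \mathrm{critical}}\ \prod_{j=1}^m\frac{1+\kappa_j}{1-\kappa_j}.
\]
\end{corollary}

\begin{proof}
By (\ref{eq:shape}), the coefficient of $s^m$ in Theorem \ref{thm:affine} reads
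$\sum_x\det G/\det(G-S)=b_m(X)=\deg X$. In particular, $G$ is invertible at a
general point of $X$, so the $\kappa_j$ are defined. For the second formula, set
$s=-1$ and use the identity $\chi(X)=\sum_k(-1)^{m-k}b_k(X)$, which is the case
$t=-1$ of \cite[Theorem 1.1]{MRWW}.
\end{proof}

\section{Uniqueness of the weights}\label{sec:unique}

For $X\ne\C^n$, one eigenvalue of $P_x$ is zero. Given a symmetric polynomial
$\Phi$ in $n-1$ variables, let $\Phi(P_x)$ be its value at the other eigenvalues.
The elementary symmetric polynomials $e_k$ satisfy
$w_x(s)=\sum_k(s-1)^ke_k(P_x)$, so they have the same span as the $w_{x,k}$.

\begin{theorem}
Let $n\geq2$. The sum $\sum_x\Phi(P_x)$ is independent of the general data point
$u$, for every $X\subsetneq\C^n$ satisfying (\ref{eq:T}), if and only if $\Phi$ is
a linear combination of $e_0,\ldots,e_{n-1}$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:affine}. For the other, we test $\Phi$ on the
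ellipsoid $\sum_ix_i^2/a_i=1$ with general $a_i>0$. Its critical equations are
$(1+\lambda/a_i)x_i=u_i$, so its ED degree is $2n$. As $b_0=\cdots=b_{n-1}=2$, it
satisfies (\ref{eq:T}). The form $G-S$ is the restriction of
${\rm diag}(1+\lambda/a_i)$ to $T_xX$.

Take $u=(0,\ldots,0,t)$ with $\sqrt{a_n}\,t=a_n-a_1+a_1\epsilon$. The critical
points are the two vertices $x_n=\pm\sqrt{a_n}$ and, for each $i<n$, a pair in the
$(x_i,x_n)$-plane with $\lambda=-a_i$ and $x_n=a_nt/(a_n-a_i)$. For small
$\epsilon\neq0$ all $2n$ points are non-degenerate. By continuity,
$\sum_x\Phi(P_x)$ takes its general value at $u$.

As $\epsilon\to0$, the vertex $x_n=\sqrt{a_n}$ collides with the pair for $i=1$.
The other points stay non-degenerate, because the $a_i$ are general. At that vertex
$\lambda=a_1(\epsilon-1)$, so the non-zero eigenvalues of $P_x$ are $1/\epsilon$
and $q_i+O(\epsilon)$ for $1<i<n$, where $q_i=a_i/(a_i-a_1)$. At each point of the
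pair, they are the $q_i$ and one more, whose eigenvector
$(x_n/a_n,0,\ldots,0,-x_1/a_1)$ is tangent to the ellipse in the
$(x_1,x_n)$-plane. There $x_1^2=-2a_1^2\epsilon/(a_n-a_1)+O(\epsilon^2)$, so this
eigenvalue is
\[
\frac{x_n^2/a_n^2+x_1^2/a_1^2}{(1-a_1/a_n)\,x_1^2/a_1^2}
\,=\,-\frac{1}{2\epsilon}+O(1).
\]
Suppose that $\Phi$ has degree $j\ge2$ in its first variable, with leading
coefficient $\Psi$. Then
\[
\sum_x\Phi(P_x)\,=\,\bigl(1+2(-\tfrac12)^j\bigr)\,
\Psi(q_2,\ldots,q_{n-1})\,\epsilon^{-j}+O(\epsilon^{1-j}).
\]
The $q_i$ are general and $1+2(-\frac12)^j\neq0$, so this is unbounded, a
contradiction. Hence $\Phi$ has degree at most one in each variable. Being
symmetric, it is a linear combination of the $e_k$.
\end{proof}

\section*{Epilogue}

When $\Gamma$ has positive dimension, our residue $\rho_\Gamma(u;s)$ is defined by
a limit, and we have no closed formula for it. At $s=1$ the total of the residues
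is topological, by \cite{MRW2}. Example \ref{ex:circle} shows that a formula for
other values of $s$ must involve both the metric and the data.

\end{document}
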